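\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title{Supersaturation and stability for Graham's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Graham's conjecture, now a theorem, says that any $N$ distinct positive
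integers include a pair with $\max(a,b)/\gcd(a,b)\ge N$; equivalently,
the arithmetic graph $B_n$ has clique number $n$. The coloring conjecture
$\chi(B_n)=n$, which would have given a simple proof, was recently
disproved. We show that the least possible number of such pairs is
$(e^{-\gamma}+o(1))N/\log\log N$. More generally, for $1\le k=o(n)$ we
determine asymptotically the least number of nonadjacent pairs among
$n+k$ vertices of $B_n$, and the least deficit of a clique that has $k$
vertices outside every dilate of $\{1,\ldots,n\}$ and of its reciprocal.
We also show that $6/\pi^2$ is the exact density above which a clique
must share a positive proportion of its vertices with one of these sets.
The proof localizes an approximate clique in a box of fractions and then
studies a packing problem on the adeles. It needs nothing about primes
beyond Mertens' theorem. In particular it proves Graham's conjecture for
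large $N$, with the case of equality, without primes in short intervals.
\end{abstract}
\maketitle

\section{Introduction}
Let $[n]=\{1,\ldots,n\}$. For positive rationals $a,b$, put
$\gcd(a,b)=\prod_p p^{\min(\ord_pa,\ord_pb)}$. We call $a$ and $b$
\emph{close} if
\begin{equation}\label{eq:close}
 \frac{\max(a,b)}{\gcd(a,b)}\le n,
\end{equation}
and \emph{distant} otherwise. The edges of the \emph{arithmetic graph}
$B_n$ are the close pairs of distinct numbers. Its usual vertex set is
$\N$, but we take $\Q_{>0}$, so that dilations and the inversion
$a\mapsto1/a$ are automorphisms. This creates no new finite subgraphs.
For $g\in\Q_{>0}$, the \emph{cascade} $g[n]=\{g,2g,\ldots,ng\}$ and the
set $g/[n]=\{g,g/2,\ldots,g/n\}$ are cliques. We call these the
\emph{standard cliques}.

Graham~\cite{Graham} conjectured that any $N$ distinct positive integers
include a pair with
\begin{equation}\label{eq:graham}
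 \frac{\max(a,b)}{\gcd(a,b)}\ge N,
\end{equation}
that is, $\omega(B_n)=n$ for all $n$. Szegedy~\cite{Szegedy} and
Zaharescu~\cite{Zaharescu} proved this for large $n$.
Balasubramanian and Soundararajan~\cite{BS} proved it for all $n$, and
showed that every clique of order $n\ne4$ is standard; see
also~\cite{CP}. These proofs depend on primes in short intervals.

A proper $n$-coloring of $B_n$ would give $\omega(B_n)=n$ by the
pigeonhole principle. The prospect of such a proof was one reason for
studying the group logarithms of Forcade and Pollington~\cite{FP} and
the conjecture $\chi(B_n)=n$, also called the Rainbow Cascades
Conjecture~\cite{Bosek,CCP,Gryt}. Wang and Wang~\cite{WW} closed this
route by proving $\chi(B_{205})=206$. This leaves the question of which
stronger statement does lie behind Graham's inequality.

Our answer is that the inequality always holds for many pairs, and that
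all nonstandard cliques are far from extremal. Earlier results in this
direction lose a factor in~\eqref{eq:graham}. Gilboa and
Pinchasi~\cite{GP} obtained an averaged form with a much smaller
right-hand side. A theorem of Green and Walker~\cite{GW}, based on the
method of Koukoulopoulos and Maynard~\cite{KM}, gives a positive
proportion of pairs when $N$ is replaced by $cN$ for a small constant $c$.

Let $d_n(A)$ be the number of unordered distant pairs in a finite set
$A$. For $k\ge1$, put
\begin{align*}
 M(n,k)&=\min\{d_n(A):|A|=n+k\},\\
 W(n,k)&=\max\{|A|:A\text{ is a clique and }|A\setminus C|\ge k
          \text{ for every standard clique }C\}.
\end{align*}
Graham's theorem says that $M(n,1)\ge1$, and its case of equality says
that $W(n,1)<n$ for $n>4$. The pigeonhole argument with an $n$-coloring
would give $M(n,k)\ge k$. Below, $\gamma$ is Euler's constant.

\begin{theorem}\label{thm:main}
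Uniformly for integers $k\ge1$, as $n/k\to\infty$,
\begin{align}
 M(n,k)&=\bigl(e^{-\gamma}+o(1)\bigr)\frac{kn}{\log\log(n/k)},
 \label{eq:M}\\
 W(n,k)&=n-\bigl(e^{-\gamma}+o(1)\bigr)\frac{n}{\log\log(n/k)}.
 \label{eq:W}
\end{align}
Moreover, for every $\varepsilon>0$ there is $c>0$ such that every
clique of $B_n$ of order at least $(6/\pi^2+\varepsilon)n$ shares at
least $cn$ elements with a standard clique. The constant $6/\pi^2$
cannot be decreased.
\end{theorem}

Taking $k=1$ and $n=N-1$ in~\eqref{eq:M}, the least number of pairs
satisfying~\eqref{eq:graham} among $N$ integers is
$(e^{-\gamma}+o(1))N/\log\log N$. At the other end of the range, for
every $\varepsilon>0$ a positive proportion of all pairs satisfy
$\max(a,b)/\gcd(a,b)>(1-\varepsilon)N$. The case $k=1$
of~\eqref{eq:W} is an analogue of the Hilton--Milner
theorem~\cite{HM}. For larger $k$, it says that a clique of order
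$(1-\varepsilon)n$ lies in a standard clique apart from a proportion
that is doubly exponentially small in $1/\varepsilon$.

We do not use Graham's theorem in the proof. Apart from elementary
measure theory, the inputs are Mertens' theorem and the theorem of Green
and Walker, whose proof is elementary. We therefore also obtain a proof
of Graham's conjecture for large $N$, with its case of equality, that
does not need the prime number theorem.

Section~\ref{sec:boxes} shows that a set with few distant pairs is
concentrated, after dilation, on fractions $u/v$ with $u\ll X$, $v\ll Y$
and $XY\asymp n$. Section~\ref{sec:two} treats the case in which both
$X$ and $Y$ are large, and proves the assertion about $6/\pi^2$.
Section~\ref{sec:one} treats the case in which one of them is bounded,
and deduces a qualitative stability theorem. Section~\ref{sec:sharp}
derives~\eqref{eq:M} and~\eqref{eq:W} from it.
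Section~\ref{sec:conclusion} describes what remains open.

\section{Near-cliques, fractions and common divisors}\label{sec:boxes}

Fractions $u/v$ and $u'/v'$ are always in lowest terms. The numerator
and denominator of their quotient $uv'/(u'v)$ have greatest common
divisor $G=\gcd(u,u')\gcd(v,v')$. The two fractions are therefore close
exactly when
\begin{equation}\label{eq:fractions}
 \max(uv',u'v)\le nG.
\end{equation}
We write $\tau$ for the divisor function and use the bound
$\tau(m)=m^{o(1)}$. The letter $p$ denotes a prime.

The following is a weakened form of~\cite[Theorem~1.1]{GW}, where the
exponent is $2+\varepsilon$ in place of $3$.

\begin{theorem}[Green--Walker]\label{thm:GW}
Let $1\le D\le\min(X,Y)$, and let $A\subset[X,2X]$ and $B\subset[Y,2Y]$
be sets of integers. If $\gcd(a,b)\ge D$ for at least $\delta|A||B|$
pairs $(a,b)\in A\times B$, where $0<\delta\le1$, then
$|A||B|\ll\delta^{-3}XY/D^2$, with an absolute implied constant.
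\end{theorem}

We first remove the dyadic restriction.

\begin{lemma}[Counting pairs]\label{lem:pairs}
Let $A,B\subset\Q_{>0}$ be finite, and let $P,Q>0$. The number $T$ of
pairs $(a,b)\in A\times B$ with $a\le P\gcd(a,b)$ and $b\le Q\gcd(a,b)$
satisfies
\[
 T^3\ll|A|^2|B|^2PQ.
\]
\end{lemma}

\begin{proof}
After a common dilation, all elements are integers exceeding
$4\max(P,Q)$. Put $A_i=A\cap[2^i,2^{i+1})$ and
$B_j=B\cap[2^j,2^{j+1})$, and let $T_{ij}$ count the relevant pairs in
$A_i\times B_j$. They have $\gcd(a,b)\ge2D$, where
$D=\frac12\max(2^i/P,2^j/Q)$. If $T_{ij}>0$, then
$1\le D\le\min(2^i,2^j)$, and Theorem~\ref{thm:GW} gives
\[
 T_{ij}^3\ll|A_i|^2|B_j|^2\,\frac{2^{i+j}}{D^2}
 \ll|A_i|^2|B_j|^2PQ\,2^{-|i-j-\log_2(P/Q)|}.
\]
For each fixed value of $i-j$, Cauchy--Schwarz gives
\[
 \sum(|A_i||B_j|)^{2/3}
 \le\Bigl(\sum_i|A_i|^{4/3}\Bigr)^{1/2}
    \Bigl(\sum_j|B_j|^{4/3}\Bigr)^{1/2}\le(|A||B|)^{2/3}.
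\]
Take cube roots in the first display and sum over $i-j$.
\end{proof}

A \emph{near-clique} is a sequence of finite sets
$A=A_n\subset\Q_{>0}$, indexed by an infinite set of integers $n$, with
$|A|\gg n$ and $d_n(A)=o(|A|^2)$. Implied constants may depend on the
sequence. Lemma~\ref{lem:pairs} with $A=B$ and $P=Q=n$ shows that
$|A|\asymp n$. The principle behind the next result, that valuations
concentrate near a single value, comes from~\cite{KM,GW}.

\begin{proposition}[Localization in a box]\label{prop:box}
Let $A$ be a near-clique. After deleting $o(n)$ elements and applying a
dilation, the following hold for all large $n$. Here $u/v$ and $u'/v'$
are independent uniformly random elements of $A$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\item Uniformly in prime powers $p^i$, both $\PP(p^i\mid u)$ and
$\PP(p^i\mid v)$ are $O(p^{-i})$. Consequently $\E\log G\ll1$.
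\item There are positive integers $X=X_n$ and $Y=Y_n$ with $XY\asymp n$
such that, for every $\theta>0$, some integer $K$ independent of $n$
satisfies
\[
 \PP(u\le KX\text{ and }v\le KY)\ge1-\theta
\]
once $n$ is sufficiently large in terms of $\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Markov's inequality, we can delete $o(n)$ elements so that each
remaining element is distant from $o(n)$ others, uniformly. For each
prime $p$, choose an integer median of $\ord_p$ on $A$. All but finitely
many of these medians are zero, so a dilation makes them all zero.

Fix $p$ and $i\ge1$, and put
\[
 A^+=\{a\in A:\ord_pa\ge i\},\qquad A^-=\{b\in A:\ord_pb\le0\}.
\]
Since $|A^-|\ge|A|/2$, at least $|A^+||A|/4$ pairs in $A^+\times A^-$
are close. For each such pair, $\gcd(a/p^i,b)=\gcd(a,b)$.
Lemma~\ref{lem:pairs}, applied to $p^{-i}A^+$ and $A^-$ with $P=n/p^i$
and $Q=n$, therefore gives
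\[
 |A^+|^3|A|^3\ll|A^+|^2|A|^2n^2p^{-i}.
\]
Thus $|A^+|\ll|A|p^{-i}$. Inversion gives the same bound for
denominators. By independence,
$\E\log G\ll\sum_p\sum_{i\ge1}p^{-2i}\log p\ll1$, which proves (i).

For $\theta>0$, there is now a constant $C_\theta$ such that, for large
$n$, the probability that the two fractions are distant or that
$G>C_\theta$ is less than $\theta^2$. By~\eqref{eq:fractions} and the
independence of $u$ and $v'$,
\begin{equation}\label{eq:quantiles}
 \PP(u\ge x)\ge\theta\ \text{ and }\ \PP(v\ge y)\ge\theta
 \quad\Longrightarrow\quad xy\le C_\theta n.
\end{equation}
Let $X$ and $Y$ be the least integers with $\PP(u\le X)\ge2/3$ and
$\PP(v\le Y)\ge2/3$. A third of $A$ satisfies both inequalities, so
$XY\ge|A|/3$. On the other hand, $\PP(u\ge X)$ and $\PP(v\ge Y)$ are at
least $1/3$, so $XY\ll n$ by~\eqref{eq:quantiles}. Finally, let
$\theta\le1/3$. If either $\PP(u>KX)$ or $\PP(v>KY)$ is at least
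$\theta/2$, then $KXY\le C_{\theta/2}n$. This fails for a sufficiently
large constant $K$, proving (ii).
\end{proof}

The conclusions are symmetric under inversion. After passing to a
subsequence and possibly inverting, we are in one of two cases. The
near-clique is \emph{two-sided} if $X,Y\to\infty$, and \emph{one-sided}
if $Y$ is bounded.

\section{The two-sided case and the constant
\texorpdfstring{$6/\pi^2$}{6/pi2}}\label{sec:two}

In the two-sided case the extremal problem splits into a product of
problems at the individual primes.

\begin{lemma}[Product inequality]\label{lem:product}
Let $S$ be a finite set of primes and let $C>0$. Suppose that the
finitely supported functions $f,h:\Z^S\to[0,\infty)$ satisfy
\[
 f(r)h(r')\le C\prod_{p\in S}p^{-|r_p-r'_p|}\qquad(r,r'\in\Z^S).
\]
Then
\[
 \Bigl(\sum_rf(r)\Bigr)\Bigl(\sum_{r'}h(r')\Bigr)
 \le C\prod_{p\in S}\Bigl(\frac{p+1}{p-1}\Bigr)^2.
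\]
\end{lemma}

\begin{proof}
First let $S=\{p\}$. We may assume $C=1$ and $f\ne0$. Define
$\alpha>0$ and $c\in\R$ by
\[
 \max_if(i)p^i=\alpha p^c,\qquad \max_if(i)p^{-i}=\alpha p^{-c}.
\]
Then $f(i)\le\alpha p^{-|i-c|}$. The hypothesis gives
$f(i)p^ih(j)\le p^j$ and $f(i)p^{-i}h(j)\le p^{-j}$. Maximizing over
$i$, we obtain $h(j)\le\alpha^{-1}p^{-|j-c|}$. If $s$ is the fractional
part of $c$, convexity gives
\[
 \sum_{i\in\Z}p^{-|i-c|}=\frac{p^{-s}+p^{s-1}}{1-1/p}
 \le\frac{p+1}{p-1},
\]
as required. For general $S$, fix the coordinates of $r$ and $r'$ away
from one prime $p$, and apply this case to the coordinate at $p$. The
sums of $f$ and $h$ over that coordinate satisfy the hypothesis for
$S\setminus\{p\}$, with $C$ multiplied by $((p+1)/(p-1))^2$. Induction
completes the proof.
\end{proof}

\begin{proposition}\label{prop:two}
A two-sided near-clique has $|A|\le(6/\pi^2+o(1))n$.
\end{proposition}

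\begin{proof}
Fix $\theta>0$ and take $K$ from Proposition~\ref{prop:box}. The box
$\mathcal B=[KX]\times[KY]$ has at most $Cn$ points, for some constant
$C$. Identify $u/v$ with $(u,v)$ and put $A'=A\cap\mathcal B$. Fix
$\rho>0$ and an integer $m>2C^2/\rho^2$.

\smallskip\noindent
\emph{Types.}
If no prime $p\le m$ divides both $u$ and $v$, call
$r=(\ord_p(u/v))_{p\le m}$ the \emph{type} of the point $(u,v)$. Having
type $r$ is a congruence condition of density
\[
 w(r)=\prod_{p\le m}\Bigl(1-\frac1p\Bigr)^2p^{-|r_p|},
 \qquad\text{and}\qquad \sum_rw(r)\le1.
\]
Since $X,Y\to\infty$, every box $[U]\times[V]\subset\mathcal B$
contains $w(r)UV+o(n)$ points of a fixed type $r$. Choose a fixed finite
set of types such that at most $\rho n$ points of $\mathcal B$ have a
type outside it.

Call a type $r$ in this set \emph{heavy} if at least $\rho w(r)n$
elements of $A'$ have type $r$. Let $U_r$ be the largest integer such
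that at least $\rho w(r)n$ of these elements have $u\ge U_r$, and define
$V_r$ in the same way using $v$. All but $2\rho w(r)n$ of them lie in
$[U_r]\times[V_r]$. Hence
\begin{equation}\label{eq:heavy}
 |A'|\le3\rho n+\sum_{r\text{ heavy}}w(r)U_rV_r+o(n).
\end{equation}

\smallskip\noindent
\emph{Comparing two heavy types.}
Let $r,r'$ be heavy, possibly equal. At least $\rho^2w(r)w(r')n^2$
ordered pairs of elements of $A'$ have types $r,r'$ and satisfy
$u\ge U_r$ and $v'\ge V_{r'}$. Only $o(n^2)$ of them are distant.

Now count the pairs of points of $\mathcal B$, of types $r,r'$, for
which $G$ has a prime factor $p>m$. By the Chinese remainder theorem, a
fixed $p$ contributes at most $2p^{-2}w(r)w(r')C^2n^2+o(n^2)$. For any
$m'$, all primes exceeding $m'$ together contribute at most
$2C^2n^2/m'$. As $m'$ is arbitrary, the total is at most
\[
 \frac{2C^2}{m}\,w(r)w(r')n^2+o(n^2).
\]
By the choice of $m$, for large $n$ some close pair has $u\ge U_r$,
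$v'\ge V_{r'}$, and no prime factor of $G$ exceeding $m$. For this pair,
\eqref{eq:fractions} gives
\[
 U_rV_{r'}\le nG=n\prod_{p\le m}p^{(|r_p|+|r'_p|-|r_p-r'_p|)/2}.
\]
The same bound holds for $U_{r'}V_r$. Put
$f(r)=n^{-1}U_rV_r\prod_{p\le m}p^{-|r_p|}$ for heavy $r$, and $f(r)=0$
otherwise. Multiplying the two bounds gives
$f(r)f(r')\le\prod_{p\le m}p^{-|r_p-r'_p|}$. By
Lemma~\ref{lem:product},
\[
 \sum_{r\text{ heavy}}w(r)U_rV_r
 \le n\prod_{p\le m}\Bigl(1-\frac1p\Bigr)^2\frac{p+1}{p-1}
 =n\prod_{p\le m}\Bigl(1-\frac1{p^2}\Bigr).
\]
Insert this in~\eqref{eq:heavy} and use $|A'|\ge(1-\theta)|A|$. Let
$n\to\infty$, then $m\to\infty$, and finally $\rho,\theta\to0$.
\end{proof}

\begin{proof}[Proof of the assertions about $6/\pi^2$ in
Theorem~\ref{thm:main}]
Suppose the first assertion fails for some $\varepsilon$. Then there is
a sequence of cliques with $|A|\ge(6/\pi^2+\varepsilon)n$ and
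$n\to\infty$ that meet every standard clique in $o(n)$ elements. By
Proposition~\ref{prop:two}, we may assume that it is one-sided. By
Proposition~\ref{prop:box}, the integers $v$, $v'$ and $\gcd(u,u')$ are
then all bounded for at least half of the pairs in $A\times A$. On these
pairs,
\[
 \gcd(u/v,u'/v')=\gcd(u,u')/\operatorname{lcm}(v,v')
\]
takes boundedly many values, so some value $g$ occurs for $\gg n^2$
pairs. By~\eqref{eq:close}, both members of such a pair lie in $g[n]$.
Thus $|A\cap g[n]|\gg n$, a contradiction.

For sharpness, take the set of fractions
\begin{equation}\label{eq:farey}
 \mathcal F=\{u/v:1\le u,v\le\sqrt n,\ \gcd(u,v)=1\}.
\end{equation}
Related sets occur in an example of Chow~\cite[\S15]{KM} and
in~\cite[\S5]{GW}. By~\eqref{eq:fractions}, $\mathcal F$ is a clique,
and its order is $(6/\pi^2+o(1))n$. If it meets $g[n]$, the denominator
$d$ of $g$ is at most $n^{3/2}$. Every element of $g[n]$ has denominator
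dividing $d$, so $|\mathcal F\cap g[n]|\le\tau(d)\sqrt n=o(n)$. Since
$\mathcal F$ is invariant under inversion, the same bound holds for
$g/[n]$.
\end{proof}

\section{The one-sided case and rigidity of cascades}\label{sec:one}

The aim of this section is the following qualitative result.

\begin{theorem}\label{thm:stability}
If $A$ is a near-clique with $|A|\ge(1-o(1))n$, then there are standard
cliques $C=C_n$ with $|A\mathbin\triangle C|=o(n)$.
\end{theorem}

We first solve a continuous extremal problem, and then show that a
one-sided near-clique converges to an instance of it.

\subsection{A packing problem on the adeles}

Let $\Zh=\prod_p\Z_p$, and let $\Af=\bigcup_{q\in\N}q^{-1}\Zh$ be the
ring of finite adeles. Normalize its Haar measure so that $\Zh$ has
measure one. Then $g\Zh$ has measure $1/g$, and $g\Zh\cap\Q=g\Z$, for
$g\in\Q_{>0}$. We use two standard facts: $\Q$ is dense in $\Af$, and
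the translates of $[0,1)\times\Zh$ by the points $(-r,r)$, $r\in\Q$,
partition $\R\times\Af$. For $z,z'\in\Af$, put
\[
 \gcd(z,z')=\prod_pp^{\min(\ord_pz,\ord_pz')}\in\Q_{>0}\cup\{\infty\}.
\]

The inequality in the next lemma comes from the familiar fact that two
distinct numbers differ by at least their greatest common divisor;
compare the remark of Chase in~\cite[\S1]{GW}. The case of equality
comes from applying this fact on both sides of each point.

\begin{lemma}[Adelic rigidity]\label{lem:adelic}
Let $F:\Af\to[0,\infty]$ be measurable, and put $S=\{F>0\}$. Suppose that
\begin{equation}\label{eq:F}
 F(z)\le\gcd(z,z')\qquad\text{for almost every }(z,z')\in S\times S.
\end{equation}
Then $\int F\le1$. If equality holds, then $F=g\one_{g\Zh}$ almost
everywhere, for some $g\in\Q_{>0}$.
\end{lemma}

\begin{proof}
\emph{Rational differences.}
Fix a nonzero $r\in\Q$. We claim that
\[
 E=\{z:F(z)>|r|,\ z+r\in S\}
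\]
is null. Otherwise, martingale convergence gives a point $z_0$ such that
the relative measure of $E$ in $z_0+m!\,\Zh$ tends to one. Take $m$ so
large that $\ord_p(m!)>\ord_pr$ for all $p\le m$, while $\ord_pr=0$ and
$\ord_pz_0\ge0$ for all $p>m$. Choose $z$ and $z'-r$ independently and
uniformly in $z_0+m!\,\Zh$.

For $p\le m$, we have $\ord_p(z'-z)=\ord_pr$, and hence
$\min(\ord_pz,\ord_pz')\le\ord_pr$. For $p>m$, the components of $z$ and
$z'$ are independent and uniform in $\Z_p$. With probability at least
$1-1/m$, no such prime divides both, and then $\gcd(z,z')\le|r|$. With
probability tending to one, both $z$ and $z'-r$ belong to $E$, so that
$z,z'\in S$ and $F(z)>|r|$. This contradicts~\eqref{eq:F} and proves the
claim.

\smallskip\noindent
\emph{Two packings of the line.}
For $z\in\Af$, put $S_z=\{r\in\Q:z+r\in S\}$ and $\ell(r)=F(z+r)$. Since
$\Q$ is countable, the claim shows that, for almost every $z$,
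\begin{equation}\label{eq:spacing}
 |r-r'|\ge\max(\ell(r),\ell(r'))\qquad(r,r'\in S_z,\ r\ne r').
\end{equation}
Thus the \emph{right intervals} $(r,r+\ell(r))$, for $r\in S_z$, are
pairwise disjoint and contain no point of $S_z$. The same holds for the
\emph{left intervals} $(r-\ell(r),r)$. The functions
\[
 N^\pm(x,z)=\#\{r\in\Q:0<\pm(x-r)<F(z+r)\}
\]
are consequently at most one almost everywhere. They are invariant under
translation by each point $(-r,r)$, and unfolding gives
\[
 \int_{\Af}F=\int_{[0,1)\times\Zh}N^\pm\le1.
\]

\smallskip\noindent
\emph{The case of equality.}
Suppose $\int F=1$. Then $N^\pm=1$ almost everywhere. For almost every
$z$, the lengths $\ell(r)$ are finite and each of the two families of
intervals covers almost all of $\R$. Fix such a $z$ and a point
$r\in S_z$.

If the left interval of $r'$ meets $(r,r+\ell(r))$, then $r'>r$, so
$r'\ge r+\ell(r)$. This left interval therefore contains all points
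immediately to the left of $r+\ell(r)$. By disjointness there is only
one such $r'$, and by the covering property $r'-\ell(r')\le r$. Together
with~\eqref{eq:spacing}, this gives $\ell(r')=r'-r$. In particular,
$(r,r')$ contains no point of $S_z$. The only right interval that meets
it is then that of $r$, so the covering property also gives
$\ell(r)=r'-r$.

Thus $r+\ell(r)\in S_z$, with the same value of $\ell$. By symmetry the
same holds for $r-\ell(r)$. Hence $S_z$ is a two-sided arithmetic
progression, and $\ell$ equals its common difference throughout. This
difference is the rational number $\sup_{r\in\Q}F(z+r)$. As a measurable
function of $z$, it is invariant under the dense subgroup $\Q$, so it
equals a constant $g\in\Q_{>0}$ almost everywhere.

It follows that $F=g\one_S$ and that $S$ has measure $1/g$. Up to null
sets, $S$ is invariant under $g\Z$, hence under its closure $g\Zh$, and
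so it is a single coset $c+g\Zh$. Suppose $c\notin g\Zh$, and choose
$z,z'$ independently and uniformly in this coset. At the nonempty finite
set of primes with $\ord_pc<\ord_pg$, both have valuation less than
$\ord_pg$. At each other prime, independently, their minimum valuation
equals $\ord_pg$ with probability $1-p^{-2}$. Thus $\gcd(z,z')<g$ with
positive probability, contrary to~\eqref{eq:F}. Therefore $S=g\Zh$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
It suffices to show that every subsequence has a further subsequence on
which the conclusion holds. Dilations, inversion and the deletion of
$o(n)$ elements do not affect the conclusion. Since $6/\pi^2<1$,
Propositions~\ref{prop:box} and~\ref{prop:two} allow us to assume that
$A$ is one-sided. Thus $Y\ll1$ and $X\ll n$.

Consider the measures
\[
 \mu_n=\frac1n\sum_{a\in A}\delta_{(a/n,\,a)}\qquad\text{on }\R\times\Af.
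\]
Their masses are bounded, and they are tight by
Proposition~\ref{prop:box}(ii). Along a subsequence they converge weakly
to a measure $\mu$ on $[0,\infty)\times\Af$, of mass $\lim|A|/n\ge1$.
If $I$ is an open interval, $c\in\Q$ and $q\in\N$, then
\[
 \mu_n\bigl(I\times(c+q\Zh)\bigr)\le\frac{|I|}q+\frac1n.
\]
Hence $\mu$ is dominated by Haar measure, and has a density $h$ with
$0\le h\le1$.

We next show that
\begin{equation}\label{eq:limit}
 x\le\gcd(z,z')\qquad\text{for $\mu\times\mu$-almost every }
 \bigl((x,z),(x',z')\bigr).
\end{equation}
The function $\gcd(z,z',m!)$ is locally constant and is at most
$\gcd(z,z')$. The set where~\eqref{eq:limit} fails is therefore
contained in the open set $O_m=\{x>\gcd(z,z',m!)\}$. A pair of elements
of $A$ that gives a point of $O_m$ is either distant or has
$\gcd(u,u')\nmid m!$. By Proposition~\ref{prop:box}(i),
\[
 (\mu\times\mu)(O_m)\le\liminf_n(\mu_n\times\mu_n)(O_m)
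 \ll\sum_pp^{-2(\ord_p(m!)+1)}.
\]
The right-hand side tends to zero as $m\to\infty$,
proving~\eqref{eq:limit}.

Let $F(z)$ be the essential supremum of $\{x\ge0:h(x,z)>0\}$, with
$F(z)=0$ when this set is null. By Fubini's theorem, \eqref{eq:limit}
implies~\eqref{eq:F}. Lemma~\ref{lem:adelic} now gives
\[
 1\le\lim\frac{|A|}n=\int h\le\int F\le1.
\]
Equality holds throughout. Thus $|A|=(1+o(1))n$ and $F=g\one_{g\Zh}$ for
some $g$, so the open set $(0,g)\times g\Zh$ has $\mu$-measure one. Its
$\mu_n$-measure is then at least $1-o(1)$. The elements of $A$ that
contribute to it lie in $g[n]$, and hence
$|A\mathbin\triangle g[n]|=o(n)$.
\end{proof}

\section{Vertices outside a cascade and the constant
\texorpdfstring{$e^{-\gamma}$}{exp(-gamma)}}\label{sec:sharp}

For $x\in\Q_{>0}$, let $b(x)$ be the number of elements of $[n]$ that
are distant from $x$. Put
\[
 \lambda(t)=\frac{e^{-\gamma}}{\log\log t}.
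\]
We show that very few vertices outside $[n]$ have $b(x)$ small. The
source of this is the doubly exponential tail of $m/\varphi(m)$, found
by Erd\H os~\cite{Erdos}; see also~\cite{Weingartner}. We need a uniform
form for fractions, which the usual moment argument provides.

\begin{lemma}[Exceptional vertices]\label{lem:exceptional}
For every $\eta\in(0,1)$ there is $t_0$ such that, if $t_0\le t\le n$,
then
\[
 \#\{x\in\Q_{>0}\setminus[n]:b(x)\le(1-\eta)\lambda(t)n\}
 \le\frac n{t^2}.
\]
\end{lemma}

\begin{proof}
Call the elements of this set exceptional. For $x=u/v$, put
$L=\max(u/n,v)\ge1$. For $K=1,2,4,\ldots$, let $N_K$ be the number of
exceptional $x$ with $K\le L<2K$. We bound $N_K$ in two ways.
By~\eqref{eq:fractions}, an integer $a$ is close to $x$ exactly when
\begin{equation}\label{eq:outside}
 \max(u,va)\le n\gcd(u,a).
\end{equation}

\smallskip\noindent
\emph{Large fractions need large common divisors.}
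For large $t_0$, an exceptional $x$ is close to at least $n/4$ integers
$a\in(n/2,n]$. Each of them has $\gcd(u,a)\ge L/2$, and~\eqref{eq:outside}
also gives $u\le n^2$. With $\sigma(u)=\sum_{d\mid u}d^{-1/2}$, it
follows that
\[
 \frac14\Bigl(\frac L2\Bigr)^{1/2}
 \le\frac1n\sum_{a\le n}\gcd(u,a)^{1/2}\le\sigma(u).
\]
The eighth moment of $\sigma$ is bounded:
\[
 \sum_{u\le U}\sigma(u)^8
 \le U\sum_{d_1,\ldots,d_8}
 \frac{(d_1\cdots d_8)^{-1/2}}{\operatorname{lcm}(d_1,\ldots,d_8)}
 =U\prod_p\bigl(1+O(p^{-3/2})\bigr)\ll U.
\]
The fractions counted by $N_K$ have $u\le2Kn$, $v\le2K$ and
$\sigma(u)^8\gg K^4$. Therefore
\begin{equation}\label{eq:first}
 N_K\ll nK^{-2}.
\end{equation}

\smallskip\noindent
\emph{Exceptional fractions have many small prime factors.}
Let $x\notin[n]$ be exceptional. If $v=1$, then $u>n$, and every
$a\in[n]$ coprime to $u$ is distant from $x$. If $v\ge2$, then every
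$a\in(n/v,n]$ coprime to $u$ is distant from $x$, and
$1-1/v\ge\varphi(v)/v$. In both cases, inclusion--exclusion gives
\[
 b(x)\ge n\,\frac{\varphi(uv)}{uv}-\tau(u).
\]
Here $\tau(u)\ll\sqrt n$, while $\lambda(t)\ge\lambda(n)$. For large
$t_0$ we conclude that
\begin{equation}\label{eq:phi}
 \frac{\varphi(uv)}{uv}\le\Bigl(1-\frac\eta2\Bigr)\lambda(t).
\end{equation}

Put $s=\log t\,\log\log t$ and $\Pi=\prod_{p\le s}(1-1/p)^{-1}$. By
Mertens' theorem, $\lambda(t)\Pi\to1$ as $t\to\infty$. Write
$(m/\varphi(m))^s=\sum_{d\mid m}\psi(d)$, where $\psi$ is
multiplicative, is supported on squarefree integers, and has
$\psi(p)=(1-1/p)^{-s}-1$. A squarefree $d$ divides $uv$ for at most
$\tau(d)UV/d$ pairs of integers $u\le U$, $v\le V$. Hence
\[
 \sum_{u\le U}\sum_{v\le V}\Bigl(\frac{uv}{\varphi(uv)}\Bigr)^s
 \le UV\prod_p\Bigl(1+\frac{2\psi(p)}p\Bigr)\ll UV\,\Pi^s.
\]
Indeed, the factor at $p\le s$ is at most $1+\psi(p)=(1-1/p)^{-s}$, and
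the factor at $p>s$ is $1+O(s/p^2)$. Take $U=2Kn$ and $V=2K$.
By~\eqref{eq:phi}, for large $t_0$,
\begin{equation}\label{eq:second}
 N_K\ll nK^2\Bigl(1-\frac\eta3\Bigr)^s\le nK^2t^{-6}.
\end{equation}
Use~\eqref{eq:second} for $K\le t^{3/2}$ and~\eqref{eq:first} for
larger $K$. This gives $\sum_KN_K\ll nt^{-3}$, which proves the lemma.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Consider any sequence of pairs $(n,k)$ with $k\ge1$ and
$t=n/k\to\infty$.

\smallskip\noindent
\emph{The constructions.}
Put $y=\log t/(2\log\log t)$ and $P=\prod_{p\le y}p$. Then
$P\le y^y\le\sqrt t$, and $\varphi(P)/P=(1+o(1))\lambda(t)$ by Mertens'
theorem. Let $E$ consist of $k$ multiples of $P$ in $(n,2n]$, and let
$R$ be the set of integers in $[n]$ coprime to $P$. Since $P\le\sqrt n$,
\[
 |R|=n\,\frac{\varphi(P)}P+O(P)=(1+o(1))\lambda(t)n.
\]
Two integers in $[2n]$ with a common prime factor are close. Every
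distant pair in $[n]\cup E$ therefore consists of an element of $R$ and
an element of $E$. Thus $M(n,k)\le k|R|$, which is the upper bound
in~\eqref{eq:M}.

For the same reason, $([n]\setminus R)\cup E$ is a clique of order
$n-(1+o(1))\lambda(t)n$. It has $k$ elements outside $[n]$. A cascade
other than $[n]$ meets $[n]$ in at most $n/2$ elements. If $g/[n]$ meets
$[n]$, then $g$ is an integer at most $n^2$, and the intersection has at
most $\tau(g)=o(n)$ elements. Our clique thus has at least $k$ elements
outside every standard clique. This is the lower bound in~\eqref{eq:W}.

\smallskip\noindent
\emph{The reverse inequalities.}
Let $A$ attain either $M(n,k)$ or $W(n,k)$. By the constructions,
$|A|\ge(1-o(1))n$ and $d_n(A)=o(n^2)$. By Theorem~\ref{thm:stability},
after applying an automorphism we have $|A\mathbin\triangle[n]|=o(n)$.
Now put
\[
 R=[n]\setminus A,\qquad E=A\setminus[n],\qquad t'=n/|E|.
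\]
In both problems $|E|\ge k$. Hence $t'\le t\le n$ and $t'\to\infty$,
so that $\lambda(t')\ge\lambda(t)$ and $|E|=o(\lambda(t')n)$. Fix
$\eta\in(0,1)$. By Lemma~\ref{lem:exceptional}, all but at most $|E|/t'$
elements $x\in E$ satisfy
\begin{equation}\label{eq:typical}
 b(x)>(1-\eta)\lambda(t')n.
\end{equation}

In the first problem, $|R|=|E|-k<|E|$. Counting the distant pairs
between $E$ and $[n]\setminus R$ gives
\[
 d_n(A)\ge(1-o(1))|E|\bigl((1-\eta)\lambda(t')n-|R|\bigr)
 \ge(1-\eta-o(1))\lambda(t)kn.
\]
In the second problem, choose one $x\in E$ satisfying~\eqref{eq:typical}.
Since $A$ is a clique, every element of $[n]$ distant from $x$ belongs
to $R$. Hence
\[
 n-|A|=|R|-|E|\ge(1-\eta-o(1))\lambda(t)n.
\]
As $\eta$ is arbitrary, \eqref{eq:M} and~\eqref{eq:W} follow.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

Although $B_n$ need not be $n$-colorable, its standard cliques are
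isolated extremal sets for large $n$, by a margin that
Theorem~\ref{thm:main} determines. The proof uses the numerical fact
$6/\pi^2<1$, and some such fact is necessary. Let $K$ be a number field
whose zeta function has residue $\kappa$ at $1$. There are
$(\kappa+o(1))n$ ideals of norm at most $n$, whereas the analogue
of~\eqref{eq:farey} is a clique of $(\kappa^2/\zeta_K(2)+o(1))n$
fractional ideals. If $\kappa>\zeta_K(2)$, the analogues for ideals of
Graham's conjecture and of the Rainbow Cascades Conjecture therefore
fail for all large $n$. An example is $K=\Q(\sqrt{-119})$, of class
number $10$, for which
$\kappa=10\pi/\sqrt{119}>\zeta(2)^2\ge\zeta_K(2)$.

Our results do not settle the remaining questions about the chromatic
number. We do not know whether $\chi(B_n)>n$ for infinitely many $n$,
and the value of $\chi(B_{195})$, left open in~\cite{WW}, is not
addressed here. Because of the compactness step in
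Section~\ref{sec:one}, we also obtain no explicit threshold, so Graham's
conjecture for all $N$ still rests on~\cite{BS}. It would be interesting
to make Theorem~\ref{thm:stability} effective, and to determine $M(n,k)$
asymptotically when $k/n$ tends to a positive limit.

\end{document}
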